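\documentclass[11pt]{amsart}
\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HI}{\mathcal{HI}}
\newcommand{\Btwo}{B_2^{b_i}}
\newcommand{\Bthree}{B_3^{b_i}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Sp}[1]{\langle #1\rangle}
\newcommand{\br}[2]{\{#1,\,#2\}}
\newcommand{\Mod}{\operatorname{Mod}}

\title[The abelianization of the handlebody Torelli group]{The abelianization of the handlebody Torelli group and its mod $2$ cup products}
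\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the integral abelianization of the handlebody Torelli group in genus $\geq 3$. In particular, the Birman--Craggs--Johnson (BCJ) homomorphism detects all of its first homology with $\F_2$ coefficients, as conjectured by Holden. In genus $\geq 4$, we then find the exact rank of the cup product pairing on $H^1(-;\F_2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Surface mapping class groups}
Let $\Sigma_g^1$ be a compact oriented genus $g$ surface with one boundary component, and put $H=H_1(\Sigma_g^1;\Z)$. The \emph{Torelli group} $\mathcal I_g^1$ consists of the elements of the mapping class group $\Mod_g^1$ that act trivially on $H$. Johnson \cite{JohnsonAb,JohnsonBCJ} constructed two abelian quotients
$$\tau:\mathcal I_g^1\to\ext^3H\qquad\text{and}\qquad\sigma:\mathcal I_g^1\to B_3,$$
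the Johnson and BCJ homomorphisms. Here $B_3$ is a space of Boolean polynomials of degree at most $3$. For $g\geq3$, he proved that together they detect $H_1(\mathcal I_g^1;\Z)$ \cite{JohnsonIII}; Brendle--Margalit--Putman \cite{BMP} recently gave a new proof. Brendle--Farb \cite{BrendleFarb} used $\sigma$ to find many classes in $H^2(\mathcal I_g^1;\F_2)$.

\subsection{Handlebody groups}
Cap off $\Sigma_g^1$ with a disk and regard the result as the boundary of a handlebody $\mathcal V$. The mapping classes that extend over $\mathcal V$ form the handlebody group $\mathcal H_g^1$, and the \emph{handlebody Torelli group} is $\HI_g^1=\mathcal H_g^1\cap\mathcal I_g^1$. Choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $H$ such that the $b_i$ span $L=\ker(H\to H_1(\mathcal V;\Z))$. Let $\Lambda\subset\ext^3H$ be spanned by the basis monomials containing some $b_i$. Likewise, let $B_r^{b_i}$ be spanned by the Boolean monomials of degree at most $r$ containing some $\bar b_i$. Morita \cite{MoritaCasson} showed that $\tau(\HI_g^1)=\Lambda$, and Holden \cite[Theorem A]{HoldenBCJ} showed that $\sigma(\HI_g^1)=\Bthree$ for $g\geq3$.

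\subsection{Structure and main results}
These results give lower bounds on the first homology of $\HI_g^1$, and Holden also bounded the space of cup products from below. We replace the bounds by exact answers. Sections \ref{s:background}--\ref{s:ab} treat the first homology, and Sections \ref{s:cohomology}--\ref{s:B3} treat cup products.

\subsection{The abelianization of $\HI_g^1$}
Holden \cite[Conjecture 1.1]{HoldenBCJ} conjectured that $H_1(\HI_g^1;\F_2)\cong\Bthree$ for $g\gg0$. Our first theorem proves this and its integral refinement.

\begin{maintheorem}\label{thm:A}
For $g\geq3$, the map $(\tau,\sigma):H_1(\HI_g^1;\Z)\to\ext^3H\oplus B_3$ is injective. Moreover:
\begin{itemize}
\item $H_1(\HI_g^1;\Z)\cong\Lambda\oplus\Btwo\cong\Z^{(7g^3-9g^2+2g)/6}\oplus(\Z/2)^{(3g^2+g)/2}$; and
\item $\sigma$ induces an isomorphism $H_1(\HI_g^1;\F_2)\cong\Bthree$.
\end{itemize}
\end{maintheorem}

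The theorem fails in genus $2$ (Remark \ref{rmk:genus2}). It has the following consequence, in which $\HI_g\subset\mathcal I_g$ are the corresponding groups for the closed surface.

\begin{corollary}\label{cor:inject}
For $g\geq3$, the maps $H_1(\HI_g^1;\Z)\to H_1(\mathcal I_g^1;\Z)$ and $H_1(\HI_g;\Z)\to H_1(\mathcal I_g;\Z)$ are injective.
\end{corollary}

\subsection{Cup products and second cohomology}
By Theorem \ref{thm:A}, the map $\sigma^*$ on $H^2(\Bthree;\F_2)=\operatorname{Sym}^2H^1(\Bthree;\F_2)$ is the entire cup product pairing on $H^1(\HI_g^1;\F_2)$. Holden \cite[Theorem B]{HoldenBCJ} proved that its rank has order $g^6$, and her argument bounds the dimension of its kernel by $O(g^5)$. We determine both.

\begin{maintheorem}\label{thm:B}
For $g\geq4$, the kernel of $\sigma^*:H^2(\Bthree;\F_2)\to H^2(\HI_g^1;\F_2)$ has dimension exactly
$$k_g=\frac{15g^4+14g^3-27g^2-2g}{12}.$$
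Its image therefore has dimension $\binom{N+1}{2}-k_g$, where $N=\dim\Bthree=(7g^3+5g)/6$.
\end{maintheorem}

Holden \cite[Theorem C]{HoldenBCJ} also showed that, for $g\geq4$, the subspace $\Btwo$ accounts for on the order of $g^4$ classes in $H^2(\HI_g^1;\F_2)$. In fact no such class is lost.

\begin{maintheorem}\label{thm:C}
For $g\geq3$ and any linear retraction $\rho:\Bthree\to\Btwo$, the map $(\rho\sigma)^*:H^2(\Btwo;\F_2)\to H^2(\HI_g^1;\F_2)$ is injective.
\end{maintheorem}

We do not improve her corresponding bound for the handlebody Johnson kernel.

\subsection{Related work}
The proof of Theorem \ref{thm:A} starts from Omori's normal generator for $\HI_g^1$ \cite{Omori}. As in \cite{JohnsonIII,vdB,BMP}, we view separating twists as an additive function of symplectic summands of $H$. The Torelli versions of the relations in Lemma \ref{lem:twists} are due to Johnson; we must check that they hold inside the smaller group. Our analysis of a curve stabilizer is modeled on \cite{vdB,Putman}.

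For Theorems \ref{thm:B} and \ref{thm:C} we use abelian cycles, following \cite{BrendleFarb,HoldenBCJ}. We show that the degree two quotient of the lower central series of $\HI_g^1$ has no $2$-torsion. For the Torelli group, this quotient was described rationally by Hain \cite{Hain} and Habiro--Massuyeau \cite{HM}, and shown to be torsion-free by Faes--Massuyeau--Sato \cite{FMS}. The rational cup products of Johnson classes on $\HI_g^1$ were found by Holden \cite{HoldenQ}, and the image of the second Johnson homomorphism on the handlebody group by Faes \cite{Faes}. The rational calculation in Section \ref{s:lower} overlaps with these last two papers. We give it directly, in the form we need.

\section{Background}\label{s:background}

From now on $g\geq3$, $\Sigma=\Sigma_g^1$ and $G=\HI_g^1$. We write $x\cdot y$ for the intersection form, with $a_i\cdot b_i=1$.

\subsection{The Johnson and BCJ homomorphisms}
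Each $x\in H$ defines a function $\bar x$ on the set of quadratic refinements of the mod $2$ intersection form. These satisfy $\bar x^2=\bar x$ and $\overline{x+y}=\bar x+\bar y+x\cdot y$. The square-free monomials of degree at most $r$ in the $\bar a_i,\bar b_i$ are a basis of $B_r$. For a subgroup $X\subset H$, let $B_1(X)$ be the span of $1$ and the $\bar x$ with $x\in X$. If $W\subset H$ has a symplectic basis $c_1,d_1,\dots,c_h,d_h$, put
$$\omega_W=\sum c_i\wedge d_i\qquad\text{and}\qquad\bar\omega_W=\sum\bar c_i\bar d_i,$$
and put $\omega=\omega_H$. Both $\tau$ and $\sigma$ are equivariant, and they take the following values \cite{JohnsonAb,JohnsonBCJ}.
\begin{itemize}
\item If a curve $x$ bounds a subsurface with homology $W$, then $\tau(T_x)=0$ and $\sigma(T_x)=\bar\omega_W$.
\item If a bounding pair $y,y'$ with homology class $c$ bounds a subsurface whose homology is $W\oplus\Sp c$, then $\tau(T_yT_{y'}^{-1})=\pm\omega_W\wedge c$ and $\sigma(T_yT_{y'}^{-1})=\bar\omega_W(\bar c+1)$.
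\end{itemize}

\subsection{Adapted summands}
Let $\Gamma$ be the stabilizer of $L$ in $\operatorname{Sp}(H)$. In every genus, $\mathcal H_g^1$ maps onto $\Gamma$ \cite{Birman,Hirose}. A symplectic basis $a_1,b_1,\dots,a_g,b_g$ is \emph{adapted} if its $b_i$ span $L$; we then write $U_i=\Sp{a_i,b_i}$. A summand of $H$ is \emph{adapted of genus $h$} if it equals $U_1\oplus\dots\oplus U_h$ for some adapted basis. A \emph{handle} is an adapted summand of genus one, that is, a subgroup $\Sp{a,b}$ with $b\in L$ and $a\cdot b=1$. If $\Sp{a,b}$ and $\Sp{a',b'}$ are orthogonal handles, their sum has three further orthogonal splittings into handles:
\begin{align}
\Sp{a,b}\oplus\Sp{a',b'}&=\Sp{a+a',b}\oplus\Sp{a',b'-b}\label{sp1}\\
&=\Sp{a+b',b}\oplus\Sp{a'+b,b'}\label{sp2}\\
&=\Sp{a,b+b'}\oplus\Sp{a'-a,b'}.\label{sp3}
\end{align}

We record two elementary lemmas.

\begin{lemma}\label{lem:span}
Let $X$ be a subgroup of $H$ or of $H/2H$ containing elements $a,b$ with $a\cdot b=1$. Then $b\wedge\ext^2X$ is spanned by the elements $a'\wedge b\wedge c$ with $a',c\in X$, $a'\cdot b=1$ and $c\perp a',b$.
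\end{lemma}

\begin{proof}
It is spanned by the elements $a\wedge b\wedge c$ and $(a+u)\wedge b\wedge c$ with $u,c\in X\cap b^\perp$. In each, we may add a multiple of $b$ to $c$ to make it orthogonal to the first factor.
\end{proof}

\begin{lemma}\label{lem:moves}
Let $X_b=X_{-b}$ be subgroups of an abelian group, indexed by the primitive vectors $b\in L$. If $X_{b_1+b_2}\subset\sum_iX_{b_i}$ for every adapted basis, then $\sum_iX_{b_i}$ contains every $X_b$.
\end{lemma}

\begin{proof}
Any basis of $L$ can be reached from any other by permutations, sign changes and the move $b_1\mapsto b_1+b_2$. None of these enlarges the sum.
\end{proof}

\section{Pushing maps}\label{s:push}

\subsection{Separating meridians}
A \emph{meridian} is a simple closed curve on $\Sigma$ bounding a disk in $\mathcal V$. A separating meridian $x$ cuts off a subsurface $S_x$ disjoint from $\partial\Sigma$, whose homology $W$ is adapted; we say that $x$ \emph{realizes} $W$. Since $\mathcal H_g^1\to\Gamma$ is onto, any orthogonal family of adapted summands is realized by disjoint subsurfaces of this kind.

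Any two meridians $x,x'$ realizing $W$ lie in one $G$-orbit. Indeed, they cut $\mathcal V$ into handlebodies of the same genera, so $f(x)=x'$ for some $f\in\mathcal H_g^1$. The map $f_*$ preserves $W$, $W^\perp$ and $L$. By surjectivity for the two smaller handlebodies, it is also induced by some $f'\in\mathcal H_g^1$ fixing $x$, and $ff'^{-1}\in G$ takes $x$ to $x'$.

Put $A=H_1(G;\Z)$, which is a $\Gamma$-module. The class $t_W\in A$ of $T_x$ thus depends only on $W$. Let $E\subset A$ be the span of all the $t_W$, and let $F=A/E$. Note that $\tau$ is defined on $F$.

\subsection{Pushing a summand}
Let $\Sigma_x$ be the surface obtained by replacing $S_x$ with a disk, so $H_1(\Sigma_x)=W^\perp$, and let $U\Sigma_x$ be its unit tangent bundle. Pushing this disk defines a homomorphism $\pi_1(U\Sigma_x)\to\Mod_g^1$; see \cite[Section 4.2]{FM}. Its image lies in $G$: an isotopy of the boundary of a handlebody extends to the inside, and a push acts trivially on $W$ and on $W^\perp$. The fiber $\zeta$ maps to $T_x^{\pm1}$. A lift of a simple loop through the disk maps to $T_yT_{y'}^{-1}$ times a power of $T_x$, where $y$ and $y'$ are the two sides of the loop.

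We obtain a homomorphism $\phi_W:W^\perp\to F$, whose sign we normalize by
$$\tau(\phi_W(c))=\omega_W\wedge c.$$
It does not depend on $x$, because conjugation by $G$ is trivial on $A$. We will use the following theorem.

\begin{theorem}[{Omori \cite[Theorem 1.2]{Omori}}]\label{thm:omori}
For $g\geq3$, the group $G$ is the normal closure in $\mathcal H_g^1$ of the bounding pair map that pushes the standard handle $U_1$ along the standard curve $a_2$.
\end{theorem}

\subsection{Relations}

\begin{lemma}\label{lem:twists}
We have $2t_W=0$ and $t_{W\oplus W'}=t_W+t_{W'}$ for all orthogonal adapted summands $W,W'$.
\end{lemma}

\begin{proof}
Let $x$ realize a handle $U=U_1$, and let $f=T_yT_{y'}^{-1}\in G$ push $U_2$ along $a_3$, with support disjoint from $S_x$. Write $\vec y\in H_1(U\Sigma_x)$ for the tangent lift of $y$. The twist $T_y$ acts on $H_1(U\Sigma_x)$ by $\xi\mapsto\xi+(\xi\cdot y)\vec y$, up to a fixed sign convention \cite{HJ}. As $y\cup y'$ bounds a surface of Euler characteristic $-2$, we have $\vec y-\vec y\,'=\pm2\zeta$. So $f(\xi)=\xi\pm2\zeta$ whenever $\xi\cdot y=1$. Conjugation by $f$ is trivial on $A$, and therefore $2t_U=0$.

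Now let $W\perp U$, and push $U$ along a loop parallel to a meridian realizing $W$. This loop is null-homologous in $\Sigma_x$, so $t_{W\oplus U}-t_W$ is a multiple of $t_U$. Applying $\sigma$ shows that the multiple is odd. The lemma follows by induction on genus.
\end{proof}

\begin{lemma}\label{lem:push}
\begin{enumerate}
\item If $W,W'$ are orthogonal adapted summands and $c\perp W\oplus W'$, then $\phi_{W\oplus W'}(c)=\phi_W(c)+\phi_{W'}(c)$.
\item If $W$ is adapted of genus $2$, there is a homomorphism $\psi_W:W\to F$ with the following property. For every orthogonal splitting $W=U\oplus U'$ into handles and every $c\in U'$, we have $\psi_W(c)=\phi_U(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check each identity when $c$ is represented by a nonseparating simple closed curve.

For (1), take three copies $y_1,y_2,y_3$ of $c$, with $W$ between the first two and $W'$ between the last two. Then $T_{y_1}T_{y_3}^{-1}=(T_{y_1}T_{y_2}^{-1})(T_{y_2}T_{y_3}^{-1})$.

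For (2), let $x$ realize $W$ and cap off $S_x$ to a closed surface $\hat S$, which bounds a genus $2$ handlebody. Pushing the cap gives a homomorphism $\pi_1(U\hat S)\to G$ taking the fiber to $T_x^{\pm1}$. It induces $\psi_W$, normalized by $\tau(\psi_W(c))=\omega_W\wedge c$. Realize $U$ and $U'$ disjointly inside $S_x$, and draw $c$ in the subsurface for $U'$. Cut $\hat S$ along $c$, and choose a second copy $c'$ of $c$ that separates the cap from the subsurface for $U$. Up to sign, the class of $T_cT_{c'}^{-1}$ in $F$ is both a push of the cap and a push of $U$ along $c$. The signs agree since $\omega_W\wedge c=\omega_U\wedge c$.
\end{proof}

\section{The abelianization}\label{s:ab}

Theorem \ref{thm:A} will follow from the next two propositions.

\begin{proposition}\label{prop:E}
The map $\sigma$ restricts to an isomorphism $E\to\Btwo$.
\end{proposition}

\begin{proposition}\label{prop:F}
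The map $\tau$ induces an isomorphism $F\to\Lambda$.
\end{proposition}

Both proofs first treat the handles that contain a fixed primitive vector $b\in L$, and then let $b$ vary. Let $E_b\subset E$ be spanned by the $t_U$, and $F_b\subset F$ by the images of the $\phi_U$, where $U$ runs over the handles containing $b$.

\subsection{Proof of Proposition \ref{prop:E}}

\begin{lemma}\label{lem:Eb}
For any adapted basis, $E_{b_1}$ is spanned by the $2g$ elements $t_{\Sp{a_1+m,b_1}}$ with
$$m\in\{0,\ a_2+b_2\}\cup\{a_i,\ b_i: 2\leq i\leq g\},$$
and $\sigma$ maps it isomorphically onto $\bar b_1B_1$.
\end{lemma}

\begin{proof}
Write $b=b_1$ and $H'=b^\perp/\Sp b$. Then $m\mapsto\Sp{a_1+m,b}$ is a bijection from $H'$ to the set of handles containing $b$. By Lemma \ref{lem:twists}, we get a linear surjection from the group algebra $\F_2[H']$ onto $E_b$, taking $[m]$ to $t_{\Sp{a_1+m,b}}$. Let $J$ be the largest ideal contained in its kernel, and put $\hat m=[m]+1$.

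Suppose that $a'\in H'$ and $b'\in L/\Sp b$ satisfy $a'\cdot b'=1$. We claim that
\begin{equation}\label{eq:J}
\hat w\,\hat w'\in J\qquad\text{if $w\in\{a',b'\}$ and $w'\in H'$ is orthogonal to $a'$ and $b'$.}
\end{equation}
Take any handle $\Sp{a,b}$, and lift $a',b',w'$ to $\Sp{a,b}^\perp$. By \eqref{sp1}, \eqref{sp2} and Lemma \ref{lem:twists},
\begin{align}
t_{\Sp{a+a',b}}+t_{\Sp{a,b}}&=t_{\Sp{a',b'}}+t_{\Sp{a',b'-b}},\notag\\
t_{\Sp{a+b',b}}+t_{\Sp{a,b}}&=t_{\Sp{a',b'}}+t_{\Sp{a'+b,b'}}.\label{eq:bb}
\end{align}
These equations also hold with $a+w'$ in place of $a$, and their right sides do not involve $a$. So $t_{\Sp{a,b}}+t_{\Sp{a+w,b}}+t_{\Sp{a+w',b}}+t_{\Sp{a+w+w',b}}=0$ for every $a$, which is \eqref{eq:J}.

Now work in $\F_2[H']/J$, with distinct $i,j\geq2$. By \eqref{eq:J}, the product of $\hat a_i$ or $\hat b_i$ with $\hat a_j$ or $\hat b_j$ is zero. Hence $\widehat{a_i+a_j}=\hat a_i+\hat a_j$ and $\widehat{b_i+b_j}=\hat b_i+\hat b_j$. We apply \eqref{eq:J} three more times.
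\begin{itemize}
\item With $(a',b')=(a_i+a_j,b_i)$, $w=a'$ and $w'=a_j$, it gives $\hat a_j^2=0$.
\item With $(a',b')=(a_i,b_i+b_j)$, $w=b'$ and $w'=b_j$, it gives $\hat b_j^2=0$. In particular, $[m]$ now depends only on $m$ modulo $2$.
\item With $(a',b')=(a_i+a_j,b_i)$, $w=a'$ and $w'=b_j-b_i$, it gives $\hat a_i\hat b_i=\hat a_j\hat b_j$.
\end{itemize}
So $\F_2[H']/J$ is spanned by $1$, the $\hat a_i$, the $\hat b_i$ and $\hat a_2\hat b_2$. This proves the first assertion. The images $\bar b_1(\bar a_1+\bar m)$ of the listed elements form a basis of $\bar b_1B_1$, which proves the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
Put $b=b_1+b_2$. Apply Lemma \ref{lem:Eb} to the adapted basis $a_1,b,a_2-a_1,b_2,a_3,b_3,\dots$. It shows that $E_b$ is spanned by elements $t_{\Sp{a,b}}$ for which $(a\cdot b_1,a\cdot b_2)$ is $(1,0)$ or $(0,1)$. In the first case, choose $a'\in a_2+\Z b_1$ orthogonal to $a$. Then \eqref{sp3} gives
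$$t_{\Sp{a,b}}=t_{\Sp{a,b_1}}+t_{\Sp{a',b_2}}+t_{\Sp{a'-a,b_2}}\in E_{b_1}+E_{b_2}.$$
The second case is symmetric. By Lemmas \ref{lem:moves} and \ref{lem:twists}, $E=\sum_iE_{b_i}$.

Each $E_{b_i}$ has a basis that $\sigma$ takes to the monomials of $\Btwo$ divisible by $\bar b_i$. The only monomials that occur for two indices are the $\bar b_i\bar b_j$. Equation \eqref{eq:bb} for the handles $U_i$ and $U_j$ exhibits an element of $E_{b_i}\cap E_{b_j}$ with image $\bar b_i\bar b_j$, so the two basis elements over this monomial coincide. Thus $E$ has a spanning set that $\sigma$ maps bijectively to a basis of $\Btwo$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:F}}

\begin{lemma}\label{lem:Fb}
For primitive $b\in L$, the map $\tau$ takes $F_b$ isomorphically onto $b\wedge\ext^2H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:span}, $\tau(F_b)=b\wedge\ext^2H$, which is free abelian of rank $n=\binom{2g-1}{2}$. It is enough to show that $F_b$ lies in a subgroup of $F$ generated by $n$ elements.

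Let $\beta$ be an oriented meridian in the class $b$. Cut along $\beta$ and collapse the two new boundary circles to marked points. This gives a surface $\Sigma'$ of genus $g-1$ with one boundary component. The stabilizer of $\beta$ in $\Mod_g^1$ maps onto the pure mapping class group of the marked surface, with kernel $\Sp{T_\beta}$ \cite[Section 3.6]{FM}. The latter group contains the two-strand pure braid group $P$ of $\Sigma'$. The preimage of $P$ lies in $\mathcal H_g^1$. Let $K\subset G$ be the intersection of this preimage with $\mathcal I_g^1$. Since $\Sp{T_\beta}\cap\mathcal I_g^1=1$, the group $K$ embeds in $P$.

Write $\pi=\pi_1(\Sigma')$. The natural map $P\to\pi\times\pi$ is onto, and its kernel is generated by the conjugates of the twist about the boundary of a disk containing the two marked points \cite{Goldberg}. These conjugates lift to twists about separating meridians, which lie in $K$ and vanish in $F$.

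A lift of a braid with image $(u,v)\in\pi\times\pi$ acts on $b^\perp$ by
$$c\mapsto c\pm\big(c\cdot([u]-[v])\big)b.$$
A symplectic automorphism that is the identity on $b^\perp$ is induced by a power of $T_\beta$. Hence the braid lies in $K$ if and only if $[u]=[v]$. It follows that $K\to F$ factors through
$$\{(u,v)\in\pi\times\pi:[u]=[v]\}\cong[\pi,\pi]\rtimes\pi.$$
As $\pi$ is free of rank $2g-2$, the abelianization of this group is $\ext^2H_1(\pi)\oplus H_1(\pi)\cong\Z^n$.

Finally, every handle $U$ containing $b$ is realized by the boundary of a disk in $\Sigma'$ containing the two marked points. Indeed, an embedded arc joining the two points can be given any homology class with the correct boundary, by dragging one endpoint around loops. The pushes of such a disk lie in $K$. So $F_b$ is contained in the image of $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Let $e_b:b\wedge\ext^2H\to F_b$ be the inverse of $\tau$. Fix any adapted basis, and write $\psi=\psi_{U_1\oplus U_2}$.

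\emph{Step 1: $e_{b_1}$ and $e_{b_2}$ agree on $b_1\wedge b_2\wedge H$.} For each basis vector $c\neq b_1,b_2$, we need an element of $F_{b_1}\cap F_{b_2}$ with image $\pm b_1\wedge b_2\wedge c$. If $c$ has index at least $3$, then \eqref{sp2} and Lemma \ref{lem:push}(1) provide
$$\phi_{\Sp{a_1+b_2,b_1}}(c)-\phi_{U_1}(c)=\phi_{U_2}(c)-\phi_{\Sp{a_2+b_1,b_2}}(c).$$
If $c=a_1$, then \eqref{sp3} and Lemma \ref{lem:push}(2) provide
$$\phi_{U_1}(b_2)=\psi(b_1+b_2)-\psi(b_1)=\phi_{\Sp{a_2-a_1,b_2}}(b_1+b_2)-\phi_{U_2}(b_1).$$
The case $c=a_2$ is symmetric.

\emph{Step 2: for $b=b_1+b_2$, we have $F_b\subset\sum_iF_{b_i}$.} The group $F_b$ is spanned by the $e_b(b\wedge u\wedge v)$ with $u,v\in\{a_1,\dots,a_g,b_2,\dots,b_g\}$. If $v=b_k$, this element lies in $F_{b_k}$, by Step 1 for a basis of $L$ containing $b$ and $b_k$. So we may suppose that $u=a_j$ and $v=a_k$ with $j<k$.

Let $k\geq3$, and let $a=a_1$ or $a=a_1+a_j$ with $3\leq j<k$. By \eqref{sp3} and Lemma \ref{lem:push}(1),
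$$e_b(a\wedge b\wedge a_k)=\phi_{\Sp{a,b}}(a_k)=\phi_{\Sp{a,b_1}}(a_k)+\phi_{U_2}(a_k)-\phi_{\Sp{a_2-a,b_2}}(a_k)\in F_{b_1}+F_{b_2}.$$
By symmetry, $e_b(a_2\wedge b\wedge a_k)$ also lies in $F_{b_1}+F_{b_2}$. This covers all $(j,k)$ except $(1,2)$. For that pair, Lemma \ref{lem:push}(2) gives
$$e_b(a_1\wedge b\wedge a_2)=\phi_{\Sp{a_1,b}}(a_2-a_1)=\psi(a_2)-\psi(a_1)=\phi_{U_1}(a_2)-\phi_{U_2}(a_1).$$

\emph{Step 3: conclusion.} By Theorem \ref{thm:omori}, the $F_b$ span $F$. By Step 2 and Lemma \ref{lem:moves}, $F=\sum_iF_{b_i}$. So $F$ is spanned by the elements $e_{b_i}(m)$, where $m$ is a basis monomial containing $b_i$. By Step 1, $e_{b_i}(m)$ depends only on $m$. Hence $\tau$ maps a spanning set of $F$ bijectively to a basis of $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
The two propositions give an exact sequence
$$0\to\Btwo\to A\xrightarrow{\ \tau\ }\Lambda\to0$$
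in which $\sigma$ is injective on the kernel. So $(\tau,\sigma)$ is injective. The sequence splits because $\Lambda$ is free. Counting monomials gives
$$\operatorname{rank}\Lambda=\binom{2g}{3}-\binom g3=\frac{7g^3-9g^2+2g}{6}\qquad\text{and}\qquad\dim\Btwo=\frac{3g^2+g}{2}.$$
The sum of these numbers is $\dim\Bthree$. Since $\sigma:A/2A\to\Bthree$ is onto \cite[Theorem A]{HoldenBCJ}, it is an isomorphism. \qed

\begin{proof}[Proof of Corollary \ref{cor:inject}]
The map $(\tau,\sigma)$ factors through $H_1(\mathcal I_g^1;\Z)$, which gives the first assertion. The closed surface groups are the quotients of $\HI_g^1$ and $\mathcal I_g^1$ by the same subgroup, the pushes of the boundary. Dividing both abelianizations by its image preserves injectivity.
\end{proof}

\begin{remark}\label{rmk:genus2}
By Mess \cite{Mess}, $H_1(\mathcal I_2;\Z)$ is free abelian on separating twists, one for each symplectic splitting of $H$. Meridians realize the infinitely many splittings given by the handles $\Sp{a_1+na_2,b_1}$. So $H_1(\HI_2^1;\F_2)$ is infinite-dimensional.
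\end{remark}

\section{Group cohomology and abelian cycles}\label{s:cohomology}

Write $B=\Bthree$, which we identify with $A/2A$. Put
$$G_2=[G,G],\qquad G_3=[G,G_2],\qquad C=(G_2/G_3)\otimes\F_2.$$
Commutators induce a $\Gamma$-equivariant alternating pairing $\br{-}{-}:B\times B\to C$ whose values span $C$. If $f,h\in G$ commute, then $\br{\sigma f}{\sigma h}=0$; in this case $\sigma f\wedge\sigma h$ is the image of an \emph{abelian cycle} in $H_2(G;\Z)$.

The five-term exact sequence of $1\to G_2\to G\to A\to1$, tensored with $\F_2$, gives an exact sequence
\begin{equation}\label{eq:five}
H_2(G;\Z)\otimes\F_2\longrightarrow\ext^2B\xrightarrow{\ \br{-}{-}\ }C\longrightarrow0.
\end{equation}
By Theorem \ref{thm:A}, $\operatorname{Tor}(A,\F_2)=E$. The universal coefficient theorem then gives a commutative diagram with exact rows:
\begin{equation}\label{eq:uct}
\begin{array}{ccccccccc}
0&\to&H_2(G;\Z)\otimes\F_2&\to&H_2(G;\F_2)&\to&E&\to&0\\
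&&\downarrow&&\phantom{\sigma_*}\downarrow\sigma_*&&\phantom{\sigma}\downarrow\sigma\\
0&\to&\ext^2B&\to&H_2(B;\F_2)&\to&B&\to&0.
\end{array}
\end{equation}
The right-hand map is injective with image $\Btwo$. The kernel of $\sigma^*$ is dual to the cokernel of $\sigma_*$, so the snake lemma yields
\begin{equation}\label{eq:kernel}
\dim\ker\sigma^*=\dim C+\operatorname{rank}\Lambda.
\end{equation}

\section{Cohomology classes detected by $\Btwo$}\label{s:B2}

Theorem \ref{thm:C} will follow from the next proposition. For $g\geq4$, compare \cite[Theorem 8.1]{HoldenBCJ}.

\begin{proposition}\label{prop:central}
For $g\geq3$, we have $\br{\Btwo}{B}=0$.
\end{proposition}

\begin{proof}
We begin with three observations.

(a) \emph{If the handles $U,U'$ are equal or orthogonal, then $\br{\bar\omega_{U'}}{\bar\omega_UB_1(U^\perp)}=0$.} The space $\bar\omega_UB_1(U^\perp)$ is the image under $\sigma$ of the pushes of $U$. These commute with the twist about the meridian realizing $U$, which settles the case $U'=U$. Suppose $U'\perp U$ and put $W=U\oplus U'$. The twist for $U'$ commutes with the twist for $U$, and with the pushes of $U$ along curves outside the subsurface for $W$. A push along a curve in $U'$ is supported in the subsurface for $W$. It therefore pairs to zero with $\bar\omega_W$, as well as with $\bar\omega_U$, and so with $\bar\omega_{U'}=\bar\omega_W+\bar\omega_U$.

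(b) \emph{If $W$ is adapted of genus $2$ and $U'\subset W$ is a handle, then $\br{\bar\omega_{U'}}{\bar\omega_WB_1(W)}=0$.} Write $W=U\oplus U'$. For a basis vector $c$ of $U'$ we have $\bar\omega_{U'}(\bar c+1)=0$, so $\bar\omega_W(\bar c+1)=\bar\omega_U(\bar c+1)$. The same holds with $U$ and $U'$ exchanged. Thus $\bar\omega_WB_1(W)\subset\bar\omega_UB_1(U^\perp)+\bar\omega_{U'}B_1(U'^\perp)$, and (a) applies.

(c) \emph{If $W=U_1\oplus\dots\oplus U_h$ with $h\geq2$, then the $\bar\omega_{U'}$ for handles $U'\subset W$ span a space containing every monomial of $\Btwo$ with indices at most $h$.} This follows by evaluating on the handles listed in Lemma \ref{lem:Eb} and permuting indices.

By Theorem \ref{thm:omori} and equivariance, it suffices to show that $Z=\{t\in\Btwo:\br tm=0\}$ is all of $\Btwo$, where $m=\bar a_1\bar b_1(\bar a_2+1)$. By (a) and (c), $Z$ contains $\bar a_1\bar b_1$ and every monomial without the index $1$.

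Next let $b'=b_2$ or $b'=b_2+b_k$ with $k\geq3$, and let $W=U_1\oplus\Sp{a_2,b'}$. Then $m=\bar\omega_W(\bar a_2+1)$. By (b) and (c), $Z$ contains $\bar b_1$, $\bar a_2\bar b_1$, $\bar a_1\bar b'$ and $\bar b_1\bar b'$. Hence it contains all $\bar a_1\bar b_j$ and $\bar b_1\bar b_j$.

Only the monomials $\bar a_k\bar b_1$ with $k\geq3$ remain. We have $m=\bar\omega_U(\bar a_2+1)$ for $U=\Sp{a_1+a_2,b_1}$, and the handle $\Sp{a_k,b_k+b_1-b_2}$ is orthogonal to $U$. By (a), $\bar a_k(\bar b_k+\bar b_1+\bar b_2)\in Z$, so $\bar a_k\bar b_1\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:central} and \eqref{eq:five}, the image of $H_2(G;\Z)$ in $\ext^2B$ contains $\ext^2\Btwo$. Form the diagram \eqref{eq:uct} for $\rho\sigma:G\to\Btwo$. Its left and right vertical maps are onto, so $(\rho\sigma)_*$ is onto on $H_2(-;\F_2)$. Now dualize.
\end{proof}

\section{Cohomology classes detected by $\Bthree$}\label{s:B3}

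In this section $g\geq4$. In view of \eqref{eq:kernel}, Theorem \ref{thm:B} reduces to the following statement.

\begin{theorem}\label{thm:C2}
For $g\geq4$, both $\dim C$ and the rank of $G_2/G_3$ equal $(5g^4-3g^2-2g)/4$. In particular, $G_2/G_3$ has no $2$-torsion.
\end{theorem}

We bound $\dim C$ from above using commuting elements, and bound the rank from below using the second Johnson homomorphism.

\subsection{Two vanishing relations}
Until Section \ref{s:lower}, we work modulo $2$ and usually omit wedge signs. Handles, and orthogonal pairs of handles, lift from $H/2H$ to $H$. By Proposition \ref{prop:central}, our pairing descends to $B/\Btwo$. Taking cubic terms identifies this quotient with $\Lambda/2\Lambda$, which is the kernel of $\ext^3H\to\ext^3(H/L)$ modulo $2$.

\begin{lemma}\label{lem:V}
Let $u_1u_2u_3\in\Lambda/2\Lambda$.
\begin{itemize}
\item[(V1)] If $v_1v_2v_3\in\Lambda/2\Lambda$ and $u_i\cdot v_j=0$ for all $i,j$, then $\br{u_1u_2u_3}{v_1v_2v_3}=0$.
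\item[(V2)] If $u_i\cdot s=0$ for all $i$, then $\br{u_1u_2u_3}{\omega\wedge s}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be a subspace of dimension at most $3$ orthogonal to the $u_i$. We claim that $u_1u_2u_3$ is a sum of elements $\omega_U\wedge c$, where $U$ is a handle, $c\perp U$, and $U$ and $c$ are orthogonal to $Q$. If $u_1u_2u_3\neq0$, the span of the $u_i$ meets $L$, so we may assume $u_1\in L\cap Q^\perp$. Since $g\geq4$,
$$\dim(L\cap Q^\perp)=g-\dim Q+\dim(L\cap Q)>\dim(L\cap Q).$$
So $L\cap Q^\perp$ is spanned by vectors $b\notin Q$. Each such $b$ pairs nontrivially with $Q^\perp$, and Lemma \ref{lem:span} with $X=Q^\perp$ proves the claim.

For (V1), apply the claim with $Q=\Sp{v_1,v_2,v_3}$ to reduce to $u_1u_2u_3=\omega_U\wedge c$. Then apply it to $v_1v_2v_3$ with $Q=U+\Sp c$. This reduces us to $\br{\omega_U\wedge c}{\omega_{U'}\wedge c'}$, where $U\perp U'$ and $c,c'\in(U\oplus U')^\perp$ are nonzero and orthogonal. Replace the subsurfaces for $U$ and $U'$ by disks. Orthogonal mod $2$ classes are represented by disjoint simple closed curves, and we can arrange that $c$ passes through the first disk and $c'$ through the second. The two pushes then have disjoint supports, so they commute.

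For (V2), take $Q=\Sp s$ and argue in the same way, with the disk capping $\partial\Sigma$ as the second disk. Pushing it along $s$ gives an element of $G$ with Johnson image $\pm\omega\wedge s$.
\end{proof}

\subsection{Exchange relations}
Call the $a_i$ and $b_i$ \emph{letters}, and let $x^*$ be the other letter with the same index as $x$. A product of three letters is \emph{admissible} if they are distinct and include a $b$-letter. The admissible monomials form a basis of $\Lambda/2\Lambda$. For distinct letters $x,x'$, the identity
\begin{equation}\label{eq:tensor}
x\otimes x^*+x'\otimes x'^*=(x+x')\otimes(x^*+x'^*)+x\otimes x'^*+x'\otimes x^*
\end{equation}
writes the left side as a sum of tensors $u\otimes v$ with $u\in\Sp{x,x'}$, $v\in\Sp{x^*,x'^*}$ and $u\cdot v=0$. Use it in one, two or three slots and apply (V1). We obtain
\begin{gather}
\sum_{x\in X}\br{xpq}{x^*rs}=0\qquad(p,q\perp r,s),\tag{X1}\\
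\sum_{x\in X,\,y\in Y}\br{xyp}{x^*y^*r}=0\qquad(p\perp r),\tag{X2}\\
\sum_{x\in X,\,y\in Y,\,z\in Z}\br{xyz}{x^*y^*z^*}=0.\tag{X3}
\end{gather}
Here $X,Y,Z$ are disjoint two-element sets of letters, $p,q,r,s$ are letters, and every displayed monomial is assumed admissible.

\subsection{The upper bound}
Given admissible monomials $m,m'$, list their six letters and cancel pairs $x,x^*$ for as long as possible. The remaining multiset is the \emph{weight} of the pair. Let $C_w\subset C$ be spanned by the $\br m{m'}$ of weight $w$, so that $C=\sum_wC_w$. Define $n_w$ by the following table, and set $n_w=0$ for all other weights.
$$\begin{array}{l|c}
\text{weight }w&n_w\\\hline
\text{four distinct letters, including a $b$-letter}&2\\
\text{four letters, including a $b$-letter; some letter twice, none three times}&1\\
\text{two distinct $a$-letters}&2g-3\\
\text{two distinct letters, including a $b$-letter}&2g-2\\
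\text{one $a$-letter, twice}&g-2\\
\text{one $b$-letter, twice}&g-1\\
\text{empty}&g^2
\end{array}$$

\begin{proposition}\label{prop:upper}
We have $\dim C_w\leq n_w$ for every weight $w$.
\end{proposition}

\begin{proof}
The pairing is symmetric, since we work modulo $2$. By (V1), we need only consider brackets $\br{xm_0}{x^*m_0'}$, where $m_0$ and $m_0'$ are products of two letters. In particular, weights of size six contribute nothing.

\smallskip
\emph{Size four.} The brackets are $\br{xpq}{x^*rs}$ with $w=\{p,q,r,s\}$, and admissibility forces $w$ to contain a $b$-letter. By (X1), such a bracket depends only on the splitting of $w$ into two pairs of distinct letters. If $w$ has a repeated letter, there are $n_w$ such splittings. Otherwise there are three. In that case, name the letters so that $p$ is a $b$-letter. By (V2) and (V1),
$$0=\br{pqr}{\omega\wedge s}=\br{pqr}{p^*ps}+\br{pqr}{q^*qs}+\br{pqr}{r^*rs},$$
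which is a relation among the three splittings.

\smallskip
\emph{Size two.} Let $w=\{p,r\}$, with $r$ a $b$-letter unless both are $a$-letters. The brackets have the forms
$$\alpha(x,y)=\br{xyp}{x^*y^*r}\qquad\text{and}\qquad\br{xa_ib_i}{x^*pr}.$$
We first reduce the second form, which requires $p\neq r$, to the first. If $i$ is the index of $p$, it equals $\alpha(x,p^*)$. If $i$ is the index of $r$, it equals $\alpha(x^*,r)$. Otherwise it equals $\br{pa_ib_i}{p^*pr}$ by (X1). Expanding $\br{pa_ib_i}{\omega\wedge r}=0$ shows that this is $\alpha(a_i,b_i)$.

Form a graph $\mathcal G_w$ whose vertices are the $2g-2$ letters other than $p$ and $r^*$. Join $x$ to $y$ when both monomials in $\alpha(x,y)$ are admissible. By (X2), the values of $\alpha$ around any $4$-cycle sum to zero.

Suppose that $p$ and $r$ are $a$-letters. Then $\mathcal G_w$ is the complete bipartite graph on $g-1$ $a$-letters and $g-1$ $b$-letters. Fix an index $k$ not occurring in $w$. The $4$-cycle relation shows that $C_w$ is spanned by the $2g-3$ edges meeting $a_k$ or $b_k$. If $p=r$, then $\alpha(x,y)=\alpha(x^*,y^*)$ and $\alpha(a_k,b_k)=0$, and only the $g-2$ elements $\alpha(a_k,b_j)$ with $j\neq k$ are needed.

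Suppose that $r$ is a $b$-letter. Then $\mathcal G_w$ has two vertices $y,z$ adjacent to all others: any two of its $b$-letters will do. By the $4$-cycle relation, $\kappa=\alpha(x,y)+\alpha(x,z)$ is independent of $x\neq y,z$, and each edge $xx'$ avoiding $y,z$ satisfies
$$\alpha(x,x')=\alpha(x,y)+\alpha(y,z)+\alpha(z,x').$$
So $C_w$ is spanned by $\kappa$ and the $2g-3$ edges at $y$. If $p=r$, the graph is complete and we may take $y=a_k$, $z=b_k$. Then $\alpha(a_k,b_k)=0$ and $\alpha(a_k,b_j)=\alpha(b_k,a_j)=\alpha(a_k,a_j)+\kappa$, so $\kappa$ and the $g-2$ elements $\alpha(a_k,a_j)$ suffice.

\smallskip
\emph{The empty weight.} The brackets have the forms
$$\theta(x,y,z)=\br{xyz}{x^*y^*z^*}\qquad\text{and}\qquad\eta_{ij}=\br{xa_ib_i}{x^*a_jb_j}\quad(i\neq j).$$
By (X1), $\eta_{ij}$ is independent of $x$, and so $\eta_{ij}=\eta_{ji}$. Let $\Theta$ be the span of the $\theta(x,y,z)$.

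Fix $i$, and let $x$ be a letter of index $k\neq i$. By \eqref{eq:tensor} and (V2), the element
$$\br{a_ib_ix}{\omega\wedge x^*}=\theta(a_i,b_i,x)+\eta_{ik}+\sum_{j\neq i}\eta_{ij}$$
is independent of $x$. So $\eta_{ik}$ is independent of $k$ modulo $\Theta$. By symmetry, all the $\eta_{ij}$ are congruent modulo $\Theta$. It remains to prove $\dim\Theta\leq g^2-1$.

Since $\theta(x,y,z)=\theta(x^*,y^*,z^*)$, the space $\Theta$ is spanned by the $\theta(a_i,a_j,b_k)$ with $i\neq j$. For $i,k\geq2$, put
$$d(i,k)=\sum_{x\in\{a_1,a_i\}}\ \sum_{z\in\{b_1,b_k\}}\theta(x,y,z),$$
where $y$ is any letter other than $a_1,a_i,b_1,b_k$. By (X3), the choice of $y$ does not matter. Starring all the letters then shows that $d(i,k)=d(k,i)$.

For $k\geq2$, put $h_k(i,j)=\theta(a_i,a_j,b_k)+\theta(a_i,a_j,b_1)$. For distinct $i,j\geq2$, taking $y=a_j$ in $d(i,k)$ and $y=a_i$ in $d(j,k)$ gives
$$h_k(i,j)=h_k(1,j)+d(i,k)=h_k(1,i)+d(j,k).$$
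Thus every $h_k(i,j)$ is congruent to $h_k(1,2)$ modulo the $d$'s. We conclude that $\Theta$ is spanned by the $\binom g2$ elements $\theta(a_i,a_j,b_1)$, the $\binom g2$ elements $d(i,k)$ with $2\leq i\leq k$, and the $g-1$ elements $h_k(1,2)$. The total is $g^2-1$.
\end{proof}

\subsection{The lower bound}\label{s:lower}
We now work over $\Q$. Let $D=\operatorname{Sym}^2(\ext^2H_\Q)/\ext^4H_\Q$, and write $(pq|rs)$ for the class of $(p\wedge q)(r\wedge s)$. The defining relation is
\begin{equation}\label{eq:ihx}
(pq|rs)+(qr|ps)+(rp|qs)=0.
\end{equation}
To get a basis of $D$, take two of the three splittings of each set of four distinct letters, and the unique nonzero splitting of each multiset in which some letter occurs twice and none three times. Cancelling pairs $x,x^*$ as before decomposes $D$ into weight spaces $D_w$.

We use the following property of the second Johnson homomorphism \cite{MoritaCasson,MoritaAb}; see \cite{HM} for this diagrammatic form. Suitably normalized, it is a homomorphism $\tau_2:[\mathcal I_g^1,\mathcal I_g^1]\to D$ that vanishes on $[\mathcal I_g^1,[\mathcal I_g^1,\mathcal I_g^1]]$ and satisfies $\tau_2([f,h])=[\tau f,\tau h]$, where
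$$[u_1u_2u_3,\,v_1v_2v_3]=\sum_{i,j\in\Z/3}(u_i\cdot v_j)\,(u_{i+1}u_{i+2}\,|\,v_{j+1}v_{j+2}).$$
Consequently, the rank of $G_2/G_3$ is at least the dimension of the span $D'\subset D$ of $[\Lambda,\Lambda]$. Note that $D'=\bigoplus_wD'_w$, where $D'_w=D'\cap D_w$.

\begin{proposition}\label{prop:lower}
We have $\dim D'_w=n_w$ for every $w$. Moreover, $D'_w=0$ if $w$ consists of four $a$-letters, $D'_w$ has codimension one in $D_w$ if $w$ consists of two $a$-letters, and $D'_w=D_w$ otherwise.
\end{proposition}

\begin{proof}
Put $a_i^\vee=b_i$ and $b_i^\vee=-a_i$, so that $x\cdot x^\vee=1$ for each letter $x$.

\smallskip
\emph{Size four.} If $w$ has no $b$-letter, then $D'_w=0$ by admissibility. Otherwise $\dim D_w=n_w$, and we may write a basis element as $\pm(pq|rs)$ with $p$ a $b$-letter. We have $(pq|rs)=[xpq,x^\vee rs]$ for a suitable $x$ making both monomials admissible. Take $x=p^*$ if the four letters are distinct, and otherwise take $x=a_k$ for an unused index $k$.

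\smallskip
\emph{Size two.} Let $w=\{p,r\}$ as before, and put $u(x)=(xp|x^\vee r)$ for each vertex $x$ of $\mathcal G_w$. If $p\neq r$, these $2g-2$ elements form a basis of $D_w$. If $p=r$, then $u(b_i)=-u(a_i)$, and the $g-1$ elements $u(a_i)$ form a basis. Each edge $xy$ of $\mathcal G_w$ gives
$$[xyp,\,x^\vee y^\vee r]=u(x)+u(y)\in D'_w.$$
If $r$ is a $b$-letter, then $\mathcal G_w$ is connected and contains a triangle, so these sums span $D_w$. If $p$ and $r$ are $a$-letters, the sums $u(a_i)+u(b_j)$ span a hyperplane, of dimension $n_w$.

\smallskip
\emph{The empty weight.} Put $P_{ij}=(a_ia_j|b_ib_j)$ and $M_{ij}=(a_ib_j|a_jb_i)$. Both are symmetric in $i,j$. The $P_{ij}$ with $i<j$ and the $M_{ij}$ with $i\leq j$ form a basis of $D_w$, so $\dim D_w=g^2$. For $i\neq j$ and any $k$, the space $D'_w$ contains
$$[a_ia_jb_k,\,a_i^\vee a_j^\vee b_k^\vee]=P_{ij}+M_{ik}+M_{jk}.$$
By \eqref{eq:ihx}, for $l\neq i,j$ it also contains
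$$[a_la_ib_i,\,b_la_jb_j]=(a_ib_i|a_jb_j)=P_{ij}+M_{ij}.$$
Let $\lambda$ be a linear functional on $D_w$ that vanishes on $D'_w$. Fix $k,k'$ and put $\delta_i=\lambda(M_{ik}-M_{ik'})$. The first family gives $\delta_i+\delta_j=0$ for all $i\neq j$, so every $\delta_i$ is zero. By symmetry, $\lambda(M_{ik})$ is a constant $\mu$, and then $\lambda(P_{ij})=-2\mu$. The second family gives $-2\mu+\mu=0$. Hence $\lambda=0$ and $D'_w=D_w$.

\smallskip
In each case we have shown $\dim D'_w\geq n_w$, with equality except possibly when $w$ consists of two $a$-letters. Proposition \ref{prop:upper} now gives
\begin{equation}\label{eq:squeeze}
\sum_wn_w\leq\dim D'\leq\operatorname{rank}(G_2/G_3)\leq\dim C\leq\sum_wn_w,
\end{equation}
where we use that $G_2/G_3$ is finitely generated, being a quotient of $\ext^2A$. So equality holds in every weight.
\end{proof}

\subsection{Dimension counting}

\begin{proof}[Proof of Theorem \ref{thm:C2}]
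All the terms of \eqref{eq:squeeze} are equal, so we need only compute $\dim D'$. For an $n$-dimensional vector space $X$, the space $\operatorname{Sym}^2(\ext^2X)/\ext^4X$ has dimension $n^2(n^2-1)/12$. The weights made of four $a$-letters account for a copy of this space with $n=g$. There are $\binom{g+1}2$ weights made of two $a$-letters. By Proposition \ref{prop:lower},
$$\dim D'=\frac{4g^2(4g^2-1)}{12}-\frac{g^2(g^2-1)}{12}-\binom{g+1}{2}=\frac{5g^4-3g^2-2g}{4}.$$
Finally, a finitely generated abelian group whose rank equals its mod $2$ dimension has no $2$-torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:kernel} and Theorem \ref{thm:C2},
$$\dim\ker\sigma^*=\frac{5g^4-3g^2-2g}{4}+\frac{7g^3-9g^2+2g}{6}=k_g.$$
The formula for the image follows, since $\dim H^2(B;\F_2)=\binom{N+1}{2}$.
\end{proof}

\begin{remark}
Propositions \ref{prop:central} and \ref{prop:upper} use only equivariance and the vanishing of the pairing on commuting elements. They therefore hold with $C$ replaced by the quotient of $\ext^2B$ by the images of abelian cycles. By Theorem \ref{thm:C2} and \eqref{eq:five}, abelian cycles span the entire image of $H_2(\HI_g^1;\Z)$ in $\ext^2\Bthree$ for $g\geq4$.
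\end{remark}

\end{document}
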